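\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lead}{lt}
\newcommand{\Car}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Vanishing of the Hurwitz tree obstruction]{A short proof that the Hurwitz tree obstruction to refined local lifting vanishes}
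\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dang's theorem that the differential Hurwitz tree of a lift of a cyclic extension of degree $p^{n-1}$ extends to level $n$, for any prescribed extension of degree $p^n$ on the special fiber. All the critical differentials come from one linear differential equation, which is solvable by a dimension count. The extending tree is then built in one pass from the root, by keeping the slope constant modulo $p$ along each edge.
\end{abstract}

\maketitle

\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}
\label{secintro}

Let $k$ be an algebraically closed field of characteristic $p>0$. Oort's conjecture says that every cyclic extension of $k[[x]]$ is the reduction of a cyclic extension in characteristic zero. It was proved by Sekiguchi, Oort and Suwa when $p^2$ does not divide the degree \cite{SOS}, by Green and Matignon when $p^3$ does not \cite{GM}, and by Obus--Wewers and Pop in general \cite{OW,Pop}. Sa\"idi \cite{Saidi} proposed a refinement, whose local form is the following.

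\begin{question}
\label{questionrefined}
Given a cyclic extension $k[[z]]/k[[x]]$ and a lift of an intermediate extension of $k[[x]]$, can one complete that lift to a lift of $k[[z]]/k[[x]]$, after enlarging the ring of constants?
\end{question}

Dang has treated the analogue in equal characteristic \cite{DangTowers} and studied covers of order four \cite{DangFour}. His main tool is the \emph{Hurwitz tree} of a lift, which goes back to Henrio \cite{Henrio} and was developed in \cite{BouwWewers,BW}. A positive answer to Question \ref{questionrefined} forces the tree of the given lift to extend to a tree for the larger group. This necessary condition is the \emph{differential Hurwitz tree obstruction} of \cite{Dang}. We give a new proof that it always vanishes.

\begin{theorem}[{Dang \cite[Theorem 1.4]{Dang}}]
\label{theoremmain}
Let $n\geq2$, let $k[[z_n]]/k[[x]]$ be a $\Z/p^n$-extension, and let $\Phi_{n-1}$ be any lift of its subextension of degree $p^{n-1}$, as in \S\ref{secsetup}. Then the differential Hurwitz tree $\T_{n-1}$ of $\Phi_{n-1}$ extends to a compatible \'etale differential Hurwitz tree $\T_n$ of type $\Z/p^n$ whose reduction type represents $k[[z_n]]/k[[x]]$.
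\end{theorem}

The difficulty lies at the places of depth $1/(p-1)$. There one is given a form $\omega$ on $\mathbb P^1_k$ and must solve the \emph{critical equation} $\Car\Omega=\Omega+\omega$, where $\Car$ is the Cartier operator. The solution may vanish only at infinity, and its order there must be controlled. The proof in \cite{Dang} constructs two kinds of solutions. The first comes from a nonlinear polynomial system and a finite endomorphism of projective space. The second comes from Jacobson's identity and estimates for the iterates of a differential operator. They enter an induction over subtrees with roots of positive depth, each carrying its own tower of quotients.

We take instead a partial-fraction solution $\eta$ of the critical equation, with no control on its zeros, and put
\[
 \Omega=\omega/Q,\qquad\text{where}\qquad dQ+Q\eta=\omega .
\]
The function $Q$ exists because an injective linear map between two spaces of dimension $p$ is surjective. The residue of $\eta$ at infinity can be chosen freely in $\mathbb F_p$, and it determines $\ord_\infty\Omega$ modulo $p$. By a comparison of leading terms, this congruence is all that has to be prescribed: the required inequalities between slopes and equalities between coefficients follow from it.

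Thus one linear argument replaces both constructions. Cartier nilpotence of $\omega$, quotient towers and the induction over subtrees are not needed. The proof applies to abstract trees, so it can also be iterated (Corollary \ref{cortower}). Like \cite{Dang}, it makes no claim that $\T_n$ comes from a cover.

\subsection{Outline}
Sections \ref{secdegen} and \ref{secHurwitz} contain definitions and the properties of the given tree that we start from. Section \ref{secexample} works out an example and describes the one auxiliary branch that is needed. Theorem \ref{theoremmain} is proved in Section \ref{secproof}.

\subsection{Notations and conventions}
We put $\tau=1/(p-1)$, so that $p\tau=\tau+1$. A \emph{form} is a rational differential form on the projective line over $k$ with coordinate $x$. Points other than $\infty$ are called \emph{finite}. The field $K$ is complete and discretely valued of characteristic zero, with residue field $k$, and $p$ has valuation $1$. We enlarge $K$ finitely when needed.

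\subsection{Attribution}
The definitions and the general shape of the extending tree are Dang's. So are, up to a change of coordinate, the explicit forms in Lemma \ref{lembranch} and Proposition \ref{propvertex}(1); see \cite[Proposition 4.3 and \S5.3]{Dang}. We verify them directly.

The idea of linearizing the critical equation is also not new. For $\omega$ with one pole it occurs in Obus--Wewers \cite[\S7]{OW}. Dang \cite[Lemma 5.2]{Dang} corrects a particular solution $\eta$ by a logarithmic form, using the operator $d+\eta$, to obtain slope $-1$ modulo $p$ when $\omega$ is Cartier-nilpotent. The invertibility of $d+\eta$ is an elementary instance of nonvanishing $p$-curvature \cite{Katz}. Our contribution is to show that the linear method reaches every class of slopes for any configuration of multiple poles, including the class for which \cite{Dang} needs a nonlinear system, and that this congruence governs the whole construction.

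The critical equation also appears, with an additional symmetry, in recent work on non-abelian lifting by Kalita--Ray \cite{KR} and Hayashi \cite{Hayashi}. We do not use their results.

\section{Degeneration of cyclic covers}
\label{secdegen}

\subsection{Set up}
\label{secsetup}
By Artin--Schreier--Witt theory, the extension $k[[z_n]]/k[[x]]$ is represented by a unique \emph{reduced} Witt vector $\underline g=(g^1,\dots,g^n)$. This means that each $g^i$ is a polynomial in $x^{-1}$ involving only exponents prime to $p$. We always have $g^1\ne0$. By \cite[Theorem 1]{Garuti}, the upper ramification jumps are
\begin{equation}
\label{eqjumps}
 u_1=\deg g^1,\qquad u_i=\max\{pu_{i-1},\deg g^i\}\quad(2\leq i\leq n),
\end{equation}
where degrees are taken in $x^{-1}$. We set $u_0=-1$.

The vector $(g^1,\dots,g^{n-1})$ defines a cover of $\mathbb P^1_k$ branched only at $0$. A \emph{lift} $\Phi_{n-1}$ is a $\Z/p^{n-1}$-cover of $\mathbb P^1_K$ that has good reduction on the standard model and reduces to this cover.

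\subsection{The Cartier operator and leading terms}
For a point $z\in\mathbb P^1_k$, put $y=x-z$ if $z$ is finite and $y=x$ if $z=\infty$. On Laurent expansions at $z$, the Cartier operator is given by
\begin{equation}
\label{eqcartier}
 \Car\Bigl(\sum_j a_j\,y^{-j}\frac{dy}{y}\Bigr)=\sum_j a_{pj}^{1/p}\,y^{-j}\frac{dy}{y}.
\end{equation}
It is additive, is independent of the coordinate, and preserves regularity at each point. It satisfies $\Car(f^p\omega)=f\,\Car\omega$ and fixes every \emph{logarithmic} form $df/f$.

If a nonzero form $\Omega$ has leading term $\gamma\,y^{-N}dy/y$ at $z$, we write
\[
 \lead_z(\Omega)=(N,\gamma)
\]
and call $N$ the \emph{slope} and $\gamma$ the \emph{coefficient} of $\Omega$ at $z$. So $N=-\ord_z\Omega-1$ at a finite point, and $N=\ord_\infty\Omega+1$ at infinity.

\subsection{Refined Swan conductors in a tower}
On a closed disc, a cyclic $p$-power cover has a \emph{depth} $\delta\in\mathbb Q_{\geq0}$ and, if $\delta>0$, a \emph{differential conductor} $\omega$; see \cite[\S5]{OW}. Wewers \cite[Theorem 4.3]{Wewers} found the relations between the pair $(\delta,\omega)$, with $\delta>0$, and the pair $(\Delta,\Omega)$ one level higher in a tower. They enter this paper only through Definition \ref{defextension}.
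\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If $\delta>\tau$, then $\Delta=\delta+1$ and $\Omega=-\omega$.
\item\label{W2} If $\delta\leq\tau$, then $p\delta\leq\Delta\leq p\tau$ and
\[
 \Car\Omega=\begin{cases}
 \omega&\text{if }p\delta=\Delta<p\tau,\\
 0&\text{if }p\delta<\Delta<p\tau,\\
 \Omega&\text{if }p\delta<\Delta=p\tau,\\
 \Omega+\omega&\text{if }p\delta=\Delta=p\tau.
 \end{cases}
\]
\end{enumerate}

\section{Hurwitz trees}
\label{secHurwitz}

\subsection{Differential Hurwitz trees}
Consider a finite tree whose root $v_0$ meets a single edge $e_0$, the \emph{trunk}. Each edge $e$ runs away from the root, from $s(e)$ to $t(e)$. Each vertex $v\ne v_0$ carries a projective line with a coordinate $x$. The incoming edge is attached at $\infty$. The outgoing edges $e$ and finitely many marked \emph{leaves} $b$ are attached at distinct finite points $a_e$ and $a_b$. We require at least two such finite points, unless $v$ has one outgoing edge and no leaf. In that case $v$ is \emph{inessential}. A tree without inessential vertices is \emph{stable}.

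\begin{definition}
\label{deftree}
An \emph{\'etale differential Hurwitz tree} of type $G=\Z/p^n$ and reduction type $\underline g$, or briefly a \emph{Hurwitz tree}, is such a tree with the following data:
\begin{itemize}
\item for each edge, a \emph{thickness} $\epsilon_e\in\mathbb Q_{>0}$ and a \emph{slope} $m_e\in\Z_{>0}$;
\item for each vertex, a \emph{depth} $\delta_v$, a subgroup $G_v\subseteq G$ and, if $v\neq v_0$, a form $\omega_v$;
\item for each leaf, a \emph{conductor} $h_b\in\Z_{>0}$ and a subgroup $G_b\subseteq G$.
\end{itemize}
They are subject to four conditions.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The form $\omega_v$ has no finite zeros. Its finite poles are the points $a_e$, of order $m_e+1$, and the points $a_b$, of order $h_b$. Its slope at $\infty$ is the slope of the incoming edge.
\item\label{T2} We have $\delta_{v_0}=0$, and $\delta_{t(e)}=\delta_{s(e)}+m_e\epsilon_e$ for every edge $e$.
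\item\label{T3} We have $m_{e_0}=u_n$. For $1\leq i\leq n$, the leaves whose group has order $p^{n-i+1}$ have total conductor $u_i-u_{i-1}$.
\item\label{T4} We have $G_{v_0}=G_{t(e_0)}=G$. The groups of the successors and leaves of $v$ are contained in $G_v$, with equality if $v$ is inessential.
\end{enumerate}
\end{definition}

This is \cite[Definition 3.2]{Dang} for a root of depth zero. That definition also asks, at each essential vertex $v$, that the indices in $G_v$ of the groups of the successors and leaves have sum greater than $1$. This is automatic, as the sum has at least two terms.

The divisor of a form has degree $-2$. Applying this to \ref{T1} at every vertex gives
\begin{equation}
\label{eqcount}
 \sum_b h_b=m_{e_0}+1 .
\end{equation}

\subsection{Compatibility}
\begin{definition}[{cf.\ \cite[Definition 3.14]{Dang}}]
A Hurwitz tree is \emph{compatible along} an edge $e\ne e_0$ if
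\[
 \lead_{a_e}(\omega_{s(e)})=\lead_\infty(\omega_{t(e)}).
\]
It is compatible along the trunk if either $u_n=pu_{n-1}$, or $u_n>pu_{n-1}$ and $\lead_0(dg^n)=\lead_\infty(\omega_{t(e_0)})$. It is \emph{compatible} if it is so along every edge.
\end{definition}

\subsection{Extensions of Hurwitz trees}
Let $e$ be an edge with $\lead_\infty(\omega_{t(e)})=(m_e,c_e)$. To \emph{subdivide} $e$ at a rational distance $\rho\in(0,\epsilon_e)$ from $s(e)$ is to insert there an inessential vertex with depth $\delta_{s(e)}+m_e\rho$, form $c_e\,dx/x^{m_e+1}$ and group $G_{t(e)}$. This preserves \ref{T1}--\ref{T4} and compatibility.

\begin{definition}[{cf.\ \cite[Definition 3.16]{Dang}}]
\label{defextension}
A Hurwitz tree $\T'$ of reduction type $(g^1,\dots,g^n)$ \emph{extends} a Hurwitz tree $\T$ of reduction type $(g^1,\dots,g^{n-1})$ if the following hold after subdividing both.
\begin{enumerate}[label=(E\arabic*)]
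\item\label{E1} The tree underlying $\T'$ arises from that of $\T$ by attaching new branches and leaves. The old coordinates, attaching points and thicknesses are unchanged.
\item\label{E2} At each old vertex other than the root, the data $(\delta_v,\omega_v)$ of $\T$ and $(\Delta_v,\Omega_v)$ of $\T'$ satisfy \ref{W1} and \ref{W2}.
\item\label{E3} The order of the group of each old vertex or leaf is multiplied by $p$. Each new vertex or leaf has the group of order $p$.
\end{enumerate}
\end{definition}

\subsection{The tree of a lift}
\label{seclift}
The Hurwitz tree $\T_{n-1}$ in Theorem \ref{theoremmain} is the dual tree of the stable model of the open unit disc, marked by the branch points of $\Phi_{n-1}$. Its depths and forms are the refined Swan conductors of $\Phi_{n-1}$. In particular it is stable, with reduction type $(g^1,\dots,g^{n-1})$. We use two further features of it.

First, a vertex that carries leaves has depth $i+\tau$, where $p^i\geq p$ is the largest order of their inertia groups \cite[Lemma 3.10(iii)]{BW}. Hence \emph{every leaf lies on a vertex of depth greater than $\tau$}.

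Second, \emph{$\T_{n-1}$ is compatible along each edge $e\ne e_0$}. This is a normalization of the coordinates. Replacing $x$ by $\lambda x$ at $t(e)$ multiplies the coefficient at infinity by $\lambda^{m_e}$, which can be any element of $k^\times$. So one can arrange it in any Hurwitz tree, working outward from the root. The particular coordinates fixed in \cite{Dang} already have this property; this is an input there as well, quoted from work of Dang and Obus \cite[Theorem 3.13]{Dang}. Our construction works for every such choice of coordinates and does not alter it.

\section{An example and the auxiliary branch}
\label{secexample}

The two things that can happen to an edge are both visible in \cite[Example 3.18]{Dang}, which our construction reproduces.

\begin{example}
Let $p=2$ and $\underline g=(x^{-3},0)$, so that $\tau=1$ and $(u_1,u_2)=(3,6)$. Suppose that the first vertex of the lower tree has depth $1/2$ and form $dx/(x^2(x+1)^2)$. Each of its two outgoing edges reaches depth $\tau$ at distance $1/2$, with form $dx/x^2$. In the upper tree we give the first vertex depth $1$ and form $dx/(x^3(x+1)^4)$. Its outgoing slopes are $2$ and $3$.

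The equation $\Car\Omega=\Omega+dx/x^2$ has the solutions $dx/(x^2(x+1))$ and $dx/x^2$, of slopes $2$ and $1$ at infinity. On each edge we choose the one whose slope has the right parity. On the first edge the slopes agree, and the simple pole becomes a new leaf. On the second edge the slope must fall from $3$ to $1$. It does so halfway along, where a branch with two new leaves is attached. Altogether there are $3=u_2-u_1$ new leaves.
\end{example}

The following pair of forms lowers a slope by any multiple of $p$, with arbitrary coefficients on the two sides.

\begin{lemma}[Auxiliary branch]
\label{lembranch}
Let $N>M>0$ be integers with $N\equiv M\not\equiv0\pmod p$, and let $\gamma,\mu\in k^\times$. Put $L=N-M$, choose $\beta\in k^\times$ with $(-\beta)^L=\gamma/\mu$, and put $\alpha=\gamma/\beta^{M+1}$. Then the forms
\[
 \Psi=\frac{\gamma\,dx}{x^{M+1}(x-\beta)^L},\qquad
 \Lambda=\frac{\alpha\,dx}{x^L-\alpha x}
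\]
satisfy
\[
 \lead_\infty(\Psi)=(N,\gamma),\qquad \lead_0(\Psi)=(M,\mu),\qquad
 \lead_\beta(\Psi)=\lead_\infty(\Lambda)=(L-1,\alpha).
\]
Moreover $\Car\Psi=0$, and $\Lambda$ is logarithmic with $L\geq2$ simple poles.
\end{lemma}

\begin{proof}
The leading terms can be read off. As $p\mid L$, the form $\Psi$ is a $p$th power times $x^{-M}dx/x$, which $\Car$ kills because $p\nmid M$. The polynomial $F=x^L-\alpha x$ has derivative $-\alpha$. So its roots are simple and $\Lambda=-dF/F$.
\end{proof}

\section{Proof of the vanishing theorem}
\label{secproof}

We first show that the slope at infinity of the new form at a vertex can be prescribed modulo $p$. We then show what such a congruence implies, and assemble the tree.

\subsection{Cartier solutions in every class of slopes}

\begin{proposition}
\label{propvertex}
Let $\omega$ be a form without finite zeros, whose finite poles make up a nonempty set $S$ and all have order at least $2$. Let $N\in\Z$. Each of the following problems has a solution $\Omega$ without finite zeros whose slope $M$ at infinity satisfies $M>0$ and $M\equiv N\pmod p$.
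\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(Subcritical problem, for $|S|\geq2$.)} We have $\Car\Omega=\omega$. The set of finite poles of $\Omega$ is $S$, and each has order at least $2$.
\item \textup{(Critical problem.)} We have $\Car\Omega=\Omega+\omega$. At each point of $S$, the forms $\Omega$ and $-\omega$ have the same leading term. All other poles of $\Omega$ are simple.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ be the slope of $\omega$ at infinity. The orders of its finite poles add up to $m+1$, so $m\geq1$ and $\omega$ is regular at infinity.

(1) Take an affine coordinate $\xi$ in which $0,1\in S$, and write $\omega=f\,d\xi$. Choose $0\leq j<p$ with $j\equiv-N\pmod p$, and put
\[
 \Omega=f^p\,\xi^{p-1}(1-\xi)^j\,d\xi .
\]
The exponents in $\xi^{p-1}(1-\xi)^j$ lie between $p-1$ and $2p-2$. So only $\xi^{p-1}d\xi$ survives under $\Car$, and $\Car\Omega=f\,d\xi$. The poles of $f^p$ have order at least $2p$, which gives the claims on zeros and poles. Finally, $M=pm-j$.

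(2) We begin with a solution $\eta$ of the equation alone. In partial fractions,
\[
 \omega=\omega'+\sum_{a\in S}\frac{r_a\,dx}{x-a},
\]
where $\omega'$ collects the terms of order at least $2$. By \eqref{eqcartier}, the operator $\Car$ either kills such a term or turns it into one of smaller order, still at least $2$. Choose $\theta_a\in k$ with $\theta_a^{1/p}-\theta_a=r_a$. Then the finite sum
\[
 \eta=-\sum_{i\geq0}\Car^i\omega'+\sum_{a\in S}\frac{\theta_a\,dx}{x-a}
\]
satisfies $\Car\eta=\eta+\omega$. It has the leading term of $-\omega$ at each point of $S$, and no other finite pole. Since $\sum r_a=0$, the residue $\res_\infty\eta=-\sum\theta_a$ lies in $\mathbb F_p$. Adding an element of $\mathbb F_p$ to one $\theta_a$, we arrange that $\res_\infty\eta=N-m$ in $k$.

Now consider the map
\[
 k(x)\longrightarrow k(x)\,dx,\qquad Q\longmapsto dQ+Q\eta .
\]
It is linear over $k(x^p)$, and both sides have dimension $p$ over this field. A nonzero $Q$ in its kernel would give $\eta=-dQ/Q$, hence $\omega=\Car\eta-\eta=0$. So the map is bijective, and there is a $Q\neq0$ with $dQ+Q\eta=\omega$. Put
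\begin{equation}
\label{eqOmega}
 \Omega=\frac{\omega}{Q}=\eta+\frac{dQ}{Q}.
\end{equation}
The form $dQ/Q$ is fixed by $\Car$ and has only simple poles. Hence $\Car\Omega=\Omega+\omega$, and the finite poles of $\Omega$ are as required. At any point $z$ where $\Omega$ is regular, taking residues in \eqref{eqOmega} gives
\begin{equation}
\label{eqresidue}
 \ord_z\Omega-\ord_z\omega=-\ord_zQ=\res_z\eta\qquad\text{in }k.
\end{equation}

Suppose that $\Omega$ vanishes at a finite point $z$. Then $z\notin S$, so \eqref{eqresidue} shows that $p\mid\ord_z\Omega$. Thus $\Omega=(x-z)^p\Omega_1$ with $\Omega_1$ regular at $z$, and $\omega=(x-z)\,\Car\Omega_1-\Omega$ vanishes at $z$. This contradicts the hypothesis, so $\Omega$ has no finite zeros.

The finite poles of $\Omega$ include those of $\omega$, with the same orders. Therefore $M\geq m\geq1$, and $\Omega$ is regular at infinity. Now \eqref{eqresidue} at $z=\infty$ reads $M-m\equiv N-m\pmod p$.
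\end{proof}

\begin{example}
Let $p=3$ and $\omega=dx/x^3$. Then $\eta=-dx/x^3+\theta\,dx/x$ with $\theta\in\mathbb F_3$, and the linear equation is $x^3Q'+(\theta x^2-1)Q=1$. For $\theta=0,1,2$ its solutions are $-1$, $-x^2-1$ and $x^4+x^2-1$. They give $M=2,4,6$, one slope in each class modulo $3$.
\end{example}

\subsection{Comparison of leading terms}

\begin{lemma}
\label{lemleading}
Let $\lead_z(\omega)=(m,c)$ and $\lead_z(\Omega)=(N,\gamma)$. Assume either that $\Car\Omega=\omega$, or that $\Car\Omega=\Omega+\omega$ with $z=\infty$ and $N>0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $p\mid N$, then $(N,\gamma)=(pm,c^p)$.
\item If $p\nmid N$, then $N>pm$ for finite $z$, and $N<pm$ for $z=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\Omega=\sum a_jy^{-j}dy/y$ at $z$. The sum runs over $j\leq N$ if $z$ is finite, and over $j\geq N$ if $z=\infty$. If $p\mid N$, then \eqref{eqcartier} gives $\lead_z(\Car\Omega)=(N/p,\gamma^{1/p})$. This is also $\lead_z(\omega)$, in the second case because $N/p<N$. That proves (1). Since $c\ne0$, either $a_{pm}\ne0$, or we are in the second case and $a_m\neq0$. The first alternative gives (2) at once, and the other gives $0<N\leq m<pm$.
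\end{proof}

\subsection{Construction of the extending tree}
By \S\ref{seclift}, Theorem \ref{theoremmain} is a special case of the next statement, in which no cover appears.

\begin{proposition}
\label{propextension}
Let $\underline g$ be a reduced Witt vector of length $n\geq2$, and let $\T$ be a stable Hurwitz tree of reduction type $(g^1,\dots,g^{n-1})$. Assume that $\T$ is compatible along each edge other than the trunk, and that all its leaves lie on vertices of depth greater than $\tau$. Then $\T$ has a compatible extension $\T'$ of reduction type $\underline g$.
\end{proposition}

\begin{proof}
Subdivide every edge with $\delta_{s(e)}<\tau<\delta_{t(e)}$ at its point of depth $\tau$. For each edge of the resulting tree, write $\lead_\infty(\omega_{t(e)})=(m_e,c_e)$. Keep the old leaves with their conductors, and give each vertex the new depth
\[
 \Delta_v=\begin{cases}p\delta_v&\text{if }\delta_v\leq\tau,\\ \delta_v+1&\text{if }\delta_v\geq\tau.\end{cases}
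\]

\smallskip\noindent\emph{The vertices.}
If $\delta_v>\tau$, put $\Omega_v=-\omega_v$. Treat the vertices with $0<\delta_v\leq\tau$ in order of increasing depth. For such a vertex $v$, with incoming edge $e$, put
\[
 (N_e,\gamma_e)=\begin{cases}
 \lead_{a_e}(\Omega_{s(e)})&\text{if }e\neq e_0,\\
 \lead_0(dg^n)&\text{if }e=e_0\text{ and }u_n>pu_{n-1},\\
 (pm_e,c_e^p)&\text{if }e=e_0\text{ and }u_n=pu_{n-1}.
 \end{cases}
\]
Note that $N_{e_0}=u_n$, by \eqref{eqjumps} and $m_{e_0}=u_{n-1}$.

As $v$ carries no leaf, all finite poles of $\omega_v$ have order at least $2$. If $\delta_v<\tau$, then $v$ belongs to the original stable tree, so there are at least two of them. We may therefore apply Proposition \ref{propvertex} to $\omega_v$ and $N_e$, using part (1) if $\delta_v<\tau$ and part (2) if $\delta_v=\tau$. Call the resulting form $\Omega_v$, and put a new leaf of conductor $1$ at each of its simple poles. Then
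\[
 \lead_\infty(\Omega_v)=(M_e,\mu_e)\qquad\text{with}\qquad M_e>0,\quad M_e\equiv N_e\pmod p .
\]
Condition \ref{E2} holds at all these vertices by construction.

\smallskip\noindent\emph{The edges.}
If $\delta_{s(e)}\geq\tau$, both new forms have leading term $(m_e,-c_e)$ at the ends of $e$, and both depths have increased by $1$. We keep the slope $m_e$.

Every other edge has $\delta_{s(e)}<\delta_{t(e)}\leq\tau$. Fix one and drop the subscript $e$. Apply Lemma \ref{lemleading} at the point $\infty$ of $t(e)$. If $e\ne e_0$, apply it also at the point $a_e$ of $s(e)$, where $\omega_{s(e)}$ has leading term $(m,c)$ by compatibility. If $e=e_0$, the same conclusion for $(N,\gamma)$ follows from \eqref{eqjumps}. Since $M\equiv N\pmod p$, only two cases remain:
\[
 (N,\gamma)=(pm,c^p)=(M,\mu),\qquad\text{or}\qquad N>pm>M\ \text{ and }\ p\nmid N .
\]
In the first case, give $e$ the slope $pm$. The leading terms at its ends agree, and the new depth increases by $pm\epsilon$, as it should.

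In the second case, subdivide $e$ by a vertex $w$ at distance
\[
 \rho=\frac{pm-M}{N-M}\,\epsilon\in(0,\epsilon)
\]
from $s(e)$. Give the first segment slope $N$ and the second slope $M$, and put $\Delta_w=\Delta_{s(e)}+N\rho$. The depths are consistent because $N\rho+M(\epsilon-\rho)=pm\epsilon$. From $N>pm$ and $M>0$ we get
\[
 p\delta_w<\Delta_w<\Delta_{t(e)}\leq p\tau .
\]
So \ref{E2} at $w$ asks for $\Car\Omega_w=0$. Take $\Omega_w=\Psi$ from Lemma \ref{lembranch}, with the second segment attached at $0$. At $\beta$ attach a new edge of slope $L-1$ and thickness $(p\tau-\Delta_w)/(L-1)$. Let it end in a new vertex of depth $p\tau$ with form $\Lambda$ and a leaf of conductor $1$ at each pole. By Lemma \ref{lembranch}, the leading terms agree along all three edges at $w$.

The tree $\T'$ so obtained is compatible and satisfies \ref{T1}, \ref{T2}, \ref{E1} and \ref{E2}.

\smallskip\noindent\emph{The groups.}
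Assign the groups by \ref{E3}, counting all subdivision vertices as old. Inclusions and equalities among the old groups persist, and each of them now contains the group of order $p$. This gives \ref{T4}. The trunk of $\T'$ has slope $N_{e_0}=u_n$. For $i<n$, the leaf count in \ref{T3} is inherited from $\T$, and these leaves have total conductor $u_{n-1}+1$. All other leaves have the group of order $p$, and by \eqref{eqcount} their total conductor is $u_n-u_{n-1}$. This is the case $i=n$ of \ref{T3}.
\end{proof}

This proves Theorem \ref{theoremmain}. Since Proposition \ref{propextension} does not require $\T$ to come from a cover, it handles any number of levels.

\begin{corollary}
\label{cortower}
Let $1\leq\ell<n$, and let $\T_\ell$ be the Hurwitz tree of a lift of the subextension of degree $p^\ell$ of $k[[z_n]]/k[[x]]$. Then there are compatible Hurwitz trees $\T_{\ell+1},\dots,\T_n$ such that $\T_i$ extends $\T_{i-1}$ and has reduction type $(g^1,\dots,g^i)$.
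\end{corollary}

\begin{proof}
In the tree $\T'$ constructed above, every leaf lies at depth at least $p\tau>\tau$. An inessential vertex of $\T'$ can only be one that was inserted at depth $\tau$ and received no leaf, and its form is then $-c\,dx/x^{m+1}$. So $\T'$ is a subdivision of a stable compatible tree. That tree still extends $\T$, and Proposition \ref{propextension} applies to it again.
\end{proof}

\begin{remark}
Condition \ref{E2} survives any further subdivision of the two trees. Beyond depth $\tau$ this is clear. Inside an edge of the first kind we have $\Delta=p\delta<p\tau$ and $\Car(c^px^{-pm}dx/x)=c\,x^{-m}dx/x$. Inside an edge of the second kind we have $p\delta<\Delta<p\tau$, and the interpolating monomials are killed by $\Car$ because $N$ and $M$ are prime to $p$.
\end{remark}

\end{document}
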